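\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\m}{\mathfrak{m}_1}
\newcommand{\vt}{\vartheta}
\newcommand{\oX}{\overline{X}}
\newcommand{\oP}{\overline{\mathbb{P}}}

\begin{document}


\title[A short proof of the LAN property]{A short proof of the LAN property for diffusions in mean-field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Della Maestra and Hoffmann on local asymptotic normality (LAN) for a drift parameter of $N$ interacting diffusions, observed on a fixed time interval, as $N\to\infty$. We apply the synchronous coupling to the log-likelihood ratio itself. By It\^o's isometry, mean-square convergence of one particle, at no particular rate, turns this ratio into a sum of independent terms, up to an error that vanishes in $L^1$. No martingale limit theorem and no quantitative propagation of chaos are used; two moments and one derivative in the parameter suffice. The same computation handles independent copies of the McKean-Vlasov process. For these, the statement of the original preprint needs a correction: the information is different in general, and LAN can fail.
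\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Diffusions that interact through their empirical measure have been a basic model of collective behaviour since McKean \cite{McK}; see Sznitman \cite{Szn}. Likelihood inference for large systems goes back to Kasonga \cite{Kas}, and has been pursued by Sharrock {\it et al.} \cite{SKPP} and, for discrete data, Amorino {\it et al.} \cite{AHPP}, among others. The LAN property, on which the efficiency theory rests, is due to Della Maestra and Hoffmann \cite[Theorem 17]{DMH}. Versions have since been obtained by Heidari and Podolskij \cite{HP} for discretely observed McKean-Vlasov diffusions, by Duarte {\it et al.} \cite{DLV} for interacting neurons, and by Nash {\it et al.} \cite{NPK} for systems with several species.

The works closest to this one are \cite{DMH} and \cite{NPK}. In \cite{DMH}, the score is treated by a martingale central limit theorem and the remainder by second derivatives in the parameter. The bracket of the score is identified by a quantitative law of large numbers for the dependent particles. That law relies in turn on moment bounds of every order, four coupling estimates, the Wasserstein rates of Fournier and Guillin \cite{FG} and Rosenthal's inequality. In \cite{NPK}, LAN is deduced from a general lemma on Girsanov experiments, a law of large numbers and a propagation of chaos estimate, again assuming all moments and two derivatives. (The noise there is additive and the forces may be superlinear, so neither setting contains the other.) Our purpose is to show that one Gr\"onwall estimate and the limit theorems for i.i.d.\ variables are enough to prove the theorem of \cite{DMH}.

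\subsection{Setting}

Let $\Theta\subset\R^p$ and $T>0$. The data are the paths on $[0,T]$ of $N$ particles in $\R^d$ with dynamics
\begin{equation}\label{eq:ips}
dX^i_t=b(\vt;t,X^i_t,\mu^{(N)}_t)\,dt+\sigma(t,X^i_t)\,dB^i_t,\qquad \mu^{(N)}_t=N^{-1}\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
where $\vt\in\Theta$ is unknown. The $B^i$ are independent Brownian motions in $\R^d$, independent of the initial positions, which are i.i.d.\ with law $\mu_0$. We write $\PP^N_\vt$ for the law of the data and $\mathcal E^N=(\PP^N_\vt)_{\vt\in\Theta}$ for the experiment. The limiting dynamics of one particle is the McKean-Vlasov equation
\begin{equation}\label{eq:mv}
d\oX_t=b(\vt;t,\oX_t,\mu^\vt_t)\,dt+\sigma(t,\oX_t)\,dB_t,\qquad \mu^\vt_t=\mathcal L(\oX_t),\quad \mu_0^\vt=\mu_0.
\end{equation}
Its solution has law $\oP_\vt$, and $N$ independent copies generate the experiment $\mathcal G^{\otimes N}=(\oP_\vt^{\otimes N})_{\vt\in\Theta}$.

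\subsection{Results and organisation of the paper}

Section \ref{sec:model} contains the assumptions and the textbook facts that we use. In Section \ref{sec:main} we state Theorem \ref{thm:lan}. It gives the LAN property of $\mathcal E^N$, including the uniform version of \cite[Section 5.2]{DMH}, under weaker assumptions and with a remainder that is small in $L^1$.

The proof, in Section \ref{sec:proof}, rests on the following observation. At a local alternative, the log-likelihood ratio has the form
\begin{equation}\label{eq:L}
L_N(h)=\frac1{\sqrt N}\sum_{i=1}^N\int_0^T (h^i_t)^\top dB^i_t-\frac1{2N}\sum_{i=1}^N\int_0^T|h^i_t|^2dt .
\end{equation}
Replace each particle by the solution of \eqref{eq:mv} driven by the same noise. The $N$ errors made in the first sum are dependent, but they are integrated against independent Brownian motions and are therefore orthogonal. An error $o(1)$ for one particle thus gives an error $o(1)$ in total, in spite of the normalisation by $\sqrt N$. What is left is a sum of i.i.d.\ variables. The only lemma needed is the convergence of one particle, proved in the appendix (Section \ref{sec:app}).

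The ingredients are classical, and the contribution lies in their arrangement. The coupling is the one of \cite[Chapter I]{Szn}. It also appears in \cite{DMH}, as a tool for the law of large numbers, and Step 1 below is the first step of that paper. That mean-square differentiability can replace second derivatives is an idea of Le Cam; see \cite[Chapter 7]{vdV}.

Theorem 17 of \cite{DMH} also asserts that $\mathcal G^{\otimes N}$ is LAN with the same information as $\mathcal E^N$. We do not prove this assertion as written, because it is false; Section \ref{sec:ex} gives two explicit counterexamples. We prove two corrected forms. The assertion holds if the flow $\mu^\vt$ is frozen at the reference parameter. It also holds for $\mathcal G^{\otimes N}$ itself if the information is computed from the total derivative of the drift, whenever that derivative exists. The difference between the two informations is known: the frozen family is used in \cite{NPK}, and the total derivative in \cite{HP}, where the distinction is credited to Della Maestra and Hoffmann themselves. All our references to \cite{DMH}, including this correction, concern the preprint of May 2022; we make no claim about the journal version.

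\section{Construction and properties of the statistical model}\label{sec:model}

\subsection{Notation}

Vectors and matrices carry the Euclidean norm $|\cdot|$. The space $\mathcal P_1$ of probability measures on $\R^d$ with a first moment carries the Wasserstein distance $\W$, and $\m(\nu)=\int|x|\,\nu(dx)=\W(\nu,\delta_0)$. All coefficients are Borel measurable. From now on $\vt$ is a fixed interior point of $\Theta$, $U\subset\Theta$ is an open ball centred at $\vt$, and $\mu_t=\mu_t^\vt$. Constants $C$ never depend on $N$, $t$, $x$, $\nu$ or on the running parameter $\vt'\in U$.

\subsection{Model assumptions}

\begin{assumption}\label{a:init}
The law $\mu_0$ has a finite second moment.
\end{assumption}

\begin{assumption}\label{a:sigma}
The $d\times d$ matrix $\sigma(t,x)$ is invertible and Lipschitz in $x$, uniformly in $t$. Both $\sigma$ and $\sigma^{-1}$ are bounded.
\end{assumption}

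\begin{assumption}\label{a:lip}
The drift $b(\vt';t,x,\nu)$ is Lipschitz in $(x,\nu)\in\R^d\times\mathcal P_1$, uniformly in $(\vt',t)\in U\times[0,T]$, and $\int_0^T|b(\vt;t,0,\delta_0)|\,dt<\infty$.
\end{assumption}

\begin{assumption}\label{a:diff}
The map $\vt'\mapsto b(\vt';t,x,\nu)$ is differentiable on $U$. Its $d\times p$ Jacobian matrix $\partial_\vt b$ is continuous in $(\vt',x,\nu)$ for each $t$, and
$$|\partial_\vt b(\vt';t,x,\nu)|\le C\big(1+|x|+\m(\nu)\big).$$
\end{assumption}

Assumptions 1--4 of \cite{DMH} imply these at every interior point. This is immediate for the first two, and for the Lipschitz bound in the third. Given that bound, integrability at $(0,\delta_0)$ is necessary for the time integral in \eqref{eq:ips} to exist. Finally, Assumption 4 of \cite{DMH} makes $\partial_\vt b$ continuous in the parameter, uniformly Lipschitz in $(x,\nu)$ and bounded at $(0,\delta_0)$, which gives joint continuity and linear growth.

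Assumptions \ref{a:lip} and \ref{a:diff} yield, for $\vt'\in U$,
\begin{equation}\label{eq:lip}
\begin{split}
&|b(\vt';t,x',\nu')-b(\vt;t,x,\nu)|\\
&\qquad\le C\big(|x'-x|+\W(\nu',\nu)+|\vt'-\vt|(1+|x|+\m(\nu))\big).
\end{split}
\end{equation}

\subsubsection*{Three classical facts}

Besides elementary stochastic calculus and the i.i.d.\ limit theorems, we use the following.

\begin{itemize}
\item[(F1)] A stochastic differential equation, ordinary or of McKean-Vlasov type, with uniformly Lipschitz coefficients of linear growth and a square integrable initial value has a unique strong solution $Z$, and $\E[\sup_{t\le T}|Z_t|^2]<\infty$. See \cite[Section 5.2]{KS} and \cite[Theorem 4.21]{CD}.

\item[(F2)] (Girsanov's formula, \cite[Section 7.6]{LS}.) Let $dZ_t=a(t,Z_t)dt+S(t,Z_t)dW_t$ be an ordinary equation as in (F1), with $S$ and $S^{-1}$ bounded. Replacing $a$ by another drift $a'$ of the same kind gives an equivalent law on path space. Its log-density, evaluated at $Z$, is $\int_0^T k_t^\top dW_t-\frac12\int_0^T|k_t|^2dt$, where $k_t=S^{-1}(a'-a)(t,Z_t)$.

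\item[(F3)] The empirical measures of an i.i.d.\ sequence with law $\nu\in\mathcal P_1$ converge almost surely to $\nu$ in $\W$. Indeed, they converge weakly \cite[Theorem 11.4.1]{Dud} and their first moments converge, which together amount to convergence in $\W$ \cite[Theorem 6.9]{Vil}.
\end{itemize}

For fixed $N$, \eqref{eq:ips} is an ordinary equation in $\R^{Nd}$ with Lipschitz coefficients. Facts (F1) and (F2) thus cover all the equations of this paper, for parameters in $U$. (If $b(\vt;\cdot,0,\delta_0)$ is unbounded, first subtract its primitive from every path; by \eqref{eq:lip}, the new drifts have linear growth uniformly in $t$.)

\subsection{The product experiments and the information matrices}

Let $g=\sigma^{-1}\partial_\vt b$, the derivative being taken at fixed $\nu$, and set
$$\II(\vt')=\int_0^T\!\!\int_{\R^d}(g^\top g)(\vt';t,x,\mu^{\vt'}_t)\,\mu^{\vt'}_t(dx)\,dt .$$
Since $g^\top g=(\partial_\vt b)^\top(\sigma\sigma^\top)^{-1}\partial_\vt b$, this is the matrix $\II_{\mathcal G}$ used in the proofs and examples of \cite{DMH}.

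The parameter enters \eqref{eq:mv} twice, directly and through the flow of marginals. To separate the two effects, let $\QQ_{\vt'',\vt'}$ be the law of the solution of
$$dX_t=b(\vt'';t,X_t,\mu_t^{\vt'})\,dt+\sigma(t,X_t)\,dB_t,\qquad \mathcal L(X_0)=\mu_0 .$$
Thus $\QQ_{\vt',\vt'}=\oP_{\vt'}$, and varying $\vt''$ gives the family {\it frozen} at $\vt'$.

We say that {\it the total derivative exists} at $\vt$ if $\vt'\mapsto\sigma^{-1}(t,x)\,b(\vt';t,x,\mu_t^{\vt'})$ is differentiable at $\vt$ for $\mu_t(dx)dt$-almost every $(t,x)$. We then denote its Jacobian matrix by $\overline g(t,x)$ and set
$$\overline{\II}(\vt)=\int_0^T\!\!\int_{\R^d}(\overline g^\top\overline g)(t,x)\,\mu_t(dx)\,dt .$$

\section{Main result}\label{sec:main}

Let $\vt_N\to\vt$ and $v_N\to v$ in $\R^p$, and put $\vt_N'=\vt_N+N^{-1/2}v_N$. We say that a log-likelihood ratio $\Lambda_N$ of $\vt_N'$ against $\vt_N$ has the {\it LAN expansion with matrix} $J$ if
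\begin{equation}\label{eq:lan}
\Lambda_N=v^\top\Delta_N-\tfrac12v^\top Jv+r_N,
\end{equation}
where $\Delta_N$ is a function of the data that does not depend on $(v_N)$ and where, under the law with parameter $\vt_N$, we have $\Delta_N\to\mathcal N(0,J)$ in distribution and $\E|r_N|\to0$.

\begin{thm}\label{thm:lan}
Let Assumptions \ref{a:init}--\ref{a:diff} hold. Then $\II$ is continuous at $\vt$, and for all sequences as above:
\begin{itemize}
\item[(i)] $\log\big(d\PP^N_{\vt_N'}/d\PP^N_{\vt_N}\big)$ has the LAN expansion with matrix $\II(\vt)$;
\item[(ii)] so does $\log\big(d\QQ^{\otimes N}_{\vt_N',\vt_N}/d\oP^{\otimes N}_{\vt_N}\big)$;
\item[(iii)] if $\vt_N=\vt$ and the total derivative exists at $\vt$, then $\overline\II(\vt)$ is finite and $\log\big(d\oP^{\otimes N}_{\vt_N'}/d\oP^{\otimes N}_{\vt}\big)$ has the LAN expansion with matrix $\overline\II(\vt)$.
\end{itemize}
\end{thm}

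Let us relate this to \cite{DMH}. {\bf 1)} Suppose that $\II(\vt)$ is invertible, as is assumed there. With $\vt_N=\vt$, $v_N=\II(\vt)^{-1/2}u$ and $\xi_N=\II(\vt)^{-1/2}\Delta_N$, part (i) reads
$$\log\frac{d\PP^N_{\vt+(N\II(\vt))^{-1/2}u}}{d\PP^N_\vt}=u^\top\xi_N-\tfrac12|u|^2+r_N,\qquad \xi_N\to\mathcal N(0,\mathrm{Id}).$$
This is \cite[Theorem 17]{DMH} for $\mathcal E^N$. Identifiability is not needed, nor is non-degeneracy away from $\vt$. {\bf 2)} By the continuity of $\II$, we may also take any $\vt_N\to\vt$ and $v_N=\II(\vt_N)^{-1/2}u_N$ with $u_N\to u$. This gives the uniform LAN condition used in \cite{DMH} to study the maximum likelihood estimator. That study requires further estimates, which we do not revisit. {\bf 3)} Parts (ii) and (iii) replace the assertion of \cite{DMH} on $\mathcal G^{\otimes N}$. By (iii), that assertion holds as stated whenever $\overline\II(\vt)$ exists and equals $\II(\vt)$.

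\section{Examples}\label{sec:ex}

The two examples below show that the product experiment does require a separate statement. Take $d=p=1$, $\Theta=[-1,1]$, $\sigma=1$, $\mu_0=\delta_0$ and
$$b(\vt;t,x,\nu)=\vt+F\Big(\int_\R y\,\nu(dy)\Big),\qquad F\text{ Lipschitz},\quad F(0)=0 .$$
The solution of \eqref{eq:mv} is $\oX_t=m^\vt_t+B_t$, where $\dot m_t^\vt=\vt+F(m_t^\vt)$ and $m_0^\vt=0$.

All the hypotheses of \cite[Theorem 17]{DMH} hold. Assumptions 1--4 there are clear. The drift $\dot m^\vt$ is continuous and starts from $\vt$, which gives identifiability (Assumption 13 there). Since $\partial_\vt b=1$, the determinant in the non-degeneracy condition (Definition 14 there) equals $T$. By Theorem \ref{thm:lan}, $\mathcal E^N$ is LAN with information $\II(\vt)=T$.

In $\mathcal G^{\otimes N}$, by (F2), the log-likelihood ratio of $\vt+N^{-1/2}v$ against $\vt$ has exactly the law $\mathcal N(-s_N^2/2,s_N^2)$, where
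$$s_N^2=N\int_0^T\big(\dot m_t^{\vt+v/\sqrt N}-\dot m_t^\vt\big)^2dt .$$
LAN with information $J$ therefore forces $s_N^2\to Jv^2$ for every $v\in\R$.

\subsection{A linear model with two different informations}

For $F(m)=m$ we have $\dot m^\vt_t=\vt e^t$, so $s_N^2=v^2(e^{2T}-1)/2$. The information of $\mathcal G^{\otimes N}$ is $(e^{2T}-1)/2>T$. No single matrix serves for both experiments, whichever derivative is used to define it.

\subsection{A Lipschitz model whose product experiment is not LAN}

For $F(m)=|m|$ we have $\dot m_t^\vt=\vt e^{t}$ if $\vt\ge0$, and $\dot m_t^\vt=\vt e^{-t}$ if $\vt\le0$. At $\vt=0$, the ratio $s_N^2/v^2$ equals $(e^{2T}-1)/2>T$ for $v>0$, and $(1-e^{-2T})/2<T$ for $v<0$. Hence $\mathcal G^{\otimes N}$ is not LAN at $0$ for any $J$, and the extra hypothesis in (iii) cannot simply be dropped.

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries: the coupling}

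We work on one probability space that carries the whole i.i.d.\ sequence $(X_0^i,B^i)_{i\ge1}$, with the filtration it generates. For a process $Z$ we write
$$\|Z\|^2=\E\int_0^T|Z_t|^2dt .$$
Let $\oX^i$ be the solution of \eqref{eq:mv} at the fixed parameter $\vt$, driven by $(X_0^i,B^i)$. The pairs $(\oX^i,B^i)$ are i.i.d.\ and do not depend on $N$. For $\vt'\in U$, let $X^1,\dots,X^N$ start from the same points and solve
\begin{equation}\label{eq:both}
dX^i_t=b(\vt';t,X^i_t,\nu_t)\,dt+\sigma(t,X^i_t)\,dB^i_t
\end{equation}
in one of the two cases
$$\text{(a)}\quad \nu_t=N^{-1}\sum_{j=1}^N\delta_{X^j_t},\qquad\qquad\text{(b)}\quad\nu_t=\mu_t^{\vt'} .$$
Their joint law is $\PP^N_{\vt'}$ in case (a) and $\oP_{\vt'}^{\otimes N}$ in case (b). By uniqueness, the pairs $(X^i,\oX^i)_{i\le N}$ are exchangeable.

\begin{lem}\label{lem:coupling}
There is a sequence $\varepsilon_N\to0$, identically zero in case {\rm(b)}, such that for all $\vt'\in U$ and $N\ge1$,
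$$\sup_{t\le T}\E|X^1_t-\oX^1_t|^2+\|\W(\nu,\mu)\|^2\le C\big(|\vt'-\vt|^2+\varepsilon_N\big).$$
In particular, case {\rm(b)} gives $\sup_{t\le T}\W(\mu_t^{\vt'},\mu_t)\le C|\vt'-\vt|$.
\end{lem}

See Section \ref{sec:app} for the proof.

\subsection{Proof of Theorem \ref{thm:lan}}

We prove (i) and (ii) together. Let $N$ be so large that $\vt_N,\vt_N'\in U$. Realise the data by \eqref{eq:both} with $\vt'=\vt_N$, using case (a) for (i) and case (b) for (ii).

\medskip
\noindent{\it Step 1. (The likelihood ratio.)} By (F2), the log-likelihood ratio is the variable $L_N(h)$ of \eqref{eq:L}, with
$$h^i_t=\sqrt N\,\sigma^{-1}(t,X^i_t)\big(b(\vt_N';t,X^i_t,\nu_t)-b(\vt_N;t,X^i_t,\nu_t)\big)=G^i_t\,v_N,$$
where
$$G^i_t=\int_0^1g\big(\vt_N+\lambda N^{-1/2}v_N;t,X^i_t,\nu_t\big)\,d\lambda .$$

\medskip
\noindent{\it Step 2. (One particle.)} Put $\gamma^i_t=g(\vt;t,\oX^i_t,\mu_t)$. We claim that
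\begin{equation}\label{eq:one}
\|G^1-\gamma^1\|\to0 .
\end{equation}
By Lemma \ref{lem:coupling}, $(X^1_t,\nu_t)\to(\oX^1_t,\mu_t)$ in $dt\otimes d\PP$-measure. Since $g$ is continuous for each $t$ and the segment $[\vt_N,\vt_N']$ shrinks to $\vt$, it follows that $G^1\to\gamma^1$ in measure (pass to almost everywhere convergent subsequences). Moreover,
$$|G^1_t|\le C\big(1+|X^1_t|+\m(\nu_t)\big),$$
and the right-hand side converges for the norm $\|\cdot\|$, again by Lemma \ref{lem:coupling}. So $|G^1|^2$ is uniformly integrable, and \eqref{eq:one} follows.

In case (b) with $v_N=0$, \eqref{eq:one} gives $\II(\vt_N)=\E\int_0^T(G^1_t)^\top G^1_t\,dt\to\II(\vt)$, which is the continuity of $\II$. In general, \eqref{eq:one} and exchangeability give
\begin{equation}\label{eq:delta}
\eta_N:=\max_{i\le N}\|h^i-\gamma^iv\|=\|h^1-\gamma^1v\|\to0 .
\end{equation}

\medskip
\noindent{\it Step 3. (Summing over the particles.)} Define
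$$\Delta_N=\frac1{\sqrt N}\sum_{i=1}^N\int_0^T(\gamma^i_t)^\top dB^i_t,\qquad J=\E\int_0^T(\gamma^1_t)^\top\gamma^1_t\,dt .$$
The terms of the sum are i.i.d.\ and centred with covariance $J$, so $\Delta_N\to\mathcal N(0,J)$ by the classical central limit theorem. The variable $\Delta_N$ does not involve $v_N$. It is a function of the data, because \eqref{eq:both} can be solved for $B^i$, and $\oX^i$ is a function of $(X^i_0,B^i)$. The remainder in \eqref{eq:lan} is
\begin{align*}
r_N={}&\frac1{\sqrt N}\sum_{i=1}^N\int_0^T(h^i_t-\gamma^i_tv)^\top dB^i_t-\frac1{2N}\sum_{i=1}^N\int_0^T\big(|h^i_t|^2-|\gamma^i_tv|^2\big)dt\\
&-\frac12\Big(\frac1N\sum_{i=1}^N\int_0^T|\gamma^i_tv|^2dt-v^\top Jv\Big).
\end{align*}
By It\^o's isometry for the Brownian motion $(B^1,\dots,B^N)$, the first term has second moment $N^{-1}\sum_i\|h^i-\gamma^iv\|^2\le\eta_N^2$. By the Cauchy-Schwarz inequality, the second has $L^1$ norm at most $\frac12\eta_N(\eta_N+2\|\gamma^1v\|)$. The third tends to $0$ in $L^1$, by the law of large numbers for integrable i.i.d.\ variables. Hence $\E|r_N|\to0$. Since $J=\II(\vt)$, this proves (i) and (ii).

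\medskip
\noindent{\it Step 4. (The experiment $\mathcal G^{\otimes N}$.)} Now the data are $\oX^1,\dots,\oX^N$. By (F2), the log-likelihood ratio is $L_N(h)$ with
$$h^i_t=\sqrt N\,\sigma^{-1}(t,\oX^i_t)\big(b(\vt_N';t,\oX^i_t,\mu_t^{\vt_N'})-b(\vt;t,\oX^i_t,\mu_t)\big).$$
This time put $\gamma^i_t=\overline g(t,\oX^i_t)$. By the definition of $\overline g$, we have $h^1\to\gamma^1v$ almost everywhere. By \eqref{eq:lip} and the last assertion of Lemma \ref{lem:coupling}, $|h^1_t|\le C(1+|\oX^1_t|)$. Dominated convergence gives \eqref{eq:delta}, and shows that $\|\gamma^1v\|<\infty$ for every $v$. Step 3 now applies unchanged with $J=\overline\II(\vt)$, and (iii) follows. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:coupling}}

Let $f(t)=\E|X^1_t-\oX^1_t|^2$, which is bounded in $t$ by (F1). Set $w_t=\W(N^{-1}\sum_{i\le N}\delta_{\oX^i_t},\mu_t)$ in case (a) and $w_t=0$ in case (b), and let $\varepsilon_N=\|w\|^2$. In case (a) we have $\W(\nu_t,\mu_t)\le N^{-1}\sum_{i}|X^i_t-\oX^i_t|+w_t$. In case (b) we have $\W(\nu_t,\mu_t)\le\E|X^1_t-\oX^1_t|$. In both cases, Jensen's inequality and exchangeability give
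\begin{equation}\label{eq:w}
\E\big[\W(\nu_t,\mu_t)^2\big]\le2f(t)+2\E[w_t^2].
\end{equation}
Subtract the equations for $X^1$ and $\oX^1$. We bound the drift term by \eqref{eq:lip}, using $\sup_t\E|\oX^1_t|^2<\infty$, and the stochastic integral by It\^o's isometry. Together with \eqref{eq:w}, this yields
\begin{align*}
f(t)&\le C|\vt'-\vt|^2+C\int_0^t\Big(f(s)+\E\big[\W(\nu_s,\mu_s)^2\big]\Big)ds\\
&\le C\Big(|\vt'-\vt|^2+\varepsilon_N+\int_0^tf(s)\,ds\Big).
\end{align*}
Gr\"onwall's lemma gives the stated bound on $f$, and \eqref{eq:w} then gives the one on $\|\W(\nu,\mu)\|^2$.

It remains to check that $\varepsilon_N\to0$ in case (a). For fixed $t$, we have $w_t\to0$ almost surely by (F3). The triangle inequality through $\delta_0$ gives
$$w_t^2\le2N^{-1}\sum_{i=1}^N|\oX^i_t|^2+2\E|\oX^1_t|^2 .$$
The right-hand side converges in $L^1$, so $w_t^2$ is uniformly integrable and $\E[w_t^2]\to0$. Since $\E[w_t^2]\le4\sup_s\E|\oX^1_s|^2$, dominated convergence in $t$ gives $\varepsilon_N\to0$. \qed

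\end{document}
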